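# Subnormality of unbounded composition operators: a complete criterion, and the non-necessity of the consistency condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzyński, Jabłoński, Jung and Stochel characterized the composition operators in $L^2$-spaces that generate Stieltjes moment sequences, and concluded that Lambert's subnormality criteria fail for unbounded operators. We strengthen their positivity condition to one that is necessary and sufficient for subnormality of every densely defined composition operator, with no assumption on its powers. A scalar version of the same condition characterizes their later consistency condition. An explicit example shows that the consistency condition is not necessary for subnormality. We also construct non-subnormal composition operators that have formally normal extensions, and determine all surjective symbols on countable sets for which Lambert's criterion remains valid.

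## 1. Introduction

Let $(X,\mathcal A,\mu)$ be a $\sigma$-finite measure space and $\phi$ a nonsingular transformation of $X$. Let $C=C_\phi$ be the operator $f\mapsto f\circ\phi$ on its maximal domain in $L^2(\mu)$, and put $h_n=d(\mu\circ\phi^{-n})/d\mu$. We use these facts from [1, §§3, 6]:

- $C$ is closed, and $\mathcal D(C^k)=L^2((h_0+\dots+h_k)\,d\mu)$.
- $C$ is densely defined if and only if $h_1<\infty$ a.e.
- If $C$ is hyponormal, then $h_1>0$ a.e.

A densely defined operator is *subnormal* if it has a normal extension in a possibly larger Hilbert space. A *discrete measure* on a countable set gives each point a finite positive mass. We consider three conditions.

**(S)** $C$ *generates Stieltjes moment sequences*: $\mathcal D^\infty(C)=\bigcap_n\mathcal D(C^n)$ is dense, and $(\|C^nf\|^2)_{n\ge0}$ is a Stieltjes moment sequence for each $f\in\mathcal D^\infty(C)$.

**(H$_k$)** The Halmos–Bram inequality $\sum_{i,j=0}^k\langle C^if_j,C^jf_i\rangle\ge0$ holds for all $f_0,\dots,f_k\in\mathcal D(C^k)$.

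**(CC)** There is a measurable family $P(x,\cdot)$ of Borel probability measures on $[0,\infty)$ such that
$$\int_{\phi^{-1}(\Delta)}P(x,\sigma)\,d\mu(x)=\int_\Delta\int_\sigma t\,P(x,dt)\,d\mu(x)$$
for all $\Delta\in\mathcal A$ and all Borel sets $\sigma$.

Condition (H$_0$) is trivial. For densely defined $C$, (H$_1$) is hyponormality, and (CC) is the *consistency condition* of [2] together with injectivity of $C$ [2, Theorem 7].

### Known results

Lambert [10] proved that a bounded $C$ is subnormal if and only if $(h_n(x))_n$ is a Stieltjes moment sequence for a.e. $x$. The main theorem of [1], Theorem 10.4, says that in general this condition is equivalent to (S). It is also equivalent to the condition that all $h_n$ are finite a.e. and
$$\textstyle\sum_n\alpha_nt^n\ge0\text{ on }[0,\infty)\quad\Longrightarrow\quad\sum_n\alpha_nh_n\ge0\text{ a.e.}\tag{1}$$
The best results relating these conditions to subnormality are the following.

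- Condition (CC) implies subnormality of a densely defined $C$ [2, Theorem 9]; see [5] for the weighted case. The converse holds for bounded operators [2], and on discrete spaces under determinacy assumptions [2, 3]. To my knowledge, the general converse has remained undecided.
- Operators with an *invariant domain* admit positivity characterizations of subnormality, due to Stochel and Szafraniec [13] and to Cichoń, Stochel and Szafraniec [8]. These do not cover all composition operators, since a subnormal $C$ may have $\mathcal D(C^2)=\{0\}$ [7]. The general characterizations of Bishop, Foiaş and Szafraniec, surveyed in [2], postulate the existence of semispectral or elementary spectral measures.
- Condition (S) does not imply hyponormality. The first example lives on a tree with a vertex of infinite valency [9]. Write $\mathcal G_{\eta,\kappa}$ for a cycle of length $\kappa+1$ with $\eta$ infinite branches attached at one vertex. There are further examples on $\mathcal G_{2,0}$ [4] and, since September 2026, on $\mathcal G_{1,\kappa}$ for $\kappa\ge1$ [6, Theorem 1.1]. On $\mathcal G_{1,0}$, (S) does imply subnormality [6, Theorem 1.2].

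### New results

Let $L^0$ be the space of measurable complex functions modulo null sets. A *kernel* is a finite sum
$$K(x,y)=\sum_jc_jf_j(x)\overline{f_j(y)},\qquad c_j\in\mathbb R,\ f_j\in L^0,$$
regarded as an element of the algebraic tensor product $L^0\otimes\overline{L^0}$. Write $K\succeq0$ if the $c_j$ can be chosen nonnegative. Equivalently, the coefficient matrix of $K$ with respect to a linearly independent system is positive semidefinite. If $f_j\in L^2(\mu)$, we call $K$ an *$L^2$-kernel* and put $\operatorname{tr}K=\sum_jc_j\|f_j\|^2$. Finally, put $K^{[n]}(x,y)=K(\phi^nx,\phi^ny)$.

**Theorem A.** *Let $C$ be densely defined.*

*(a) $C$ is subnormal if and only if, for every finite sequence $K_0,\dots,K_d$ of $L^2$-kernels,*
$$\sum_ns^nK_n^{[n]}\succeq0\ \text{ for all }s>0\quad\Longrightarrow\quad\sum_n\operatorname{tr}K_n\ge0.\tag{2}$$

*(b) Condition (CC) holds if and only if, for every finite sequence $f_0,\dots,f_d$ of real functions in $L^1(\mu)$,*
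$$\sum_ns^nf_n\circ\phi^n\ge0\ \text{ a.e. for all }s>0\quad\Longrightarrow\quad\sum_n\int f_n\,d\mu\ge0.\tag{3}$$

Condition (1), integrated against $|f|^2$, is the special case $K_{d-n}=\alpha_n\,C^nf\otimes\overline{C^nf}$ of (2). So (2) supplies exactly the inequalities missing from [1, Theorem 10.4].

Positive kernels have nonnegative diagonals, so (3) implies (2). This recovers [2, Theorem 9]. The converse is false.

Let $Y=\{a_n,b_n:n\ge0\}\cup\{c_n:n<0\}$, with
$$\phi(a_{n+1})=a_n,\quad\phi(b_{n+1})=b_n,\quad\phi(a_0)=\phi(b_0)=c_{-1},\quad\phi(c_n)=c_{n-1}.$$
This is the rootless tree with one branching vertex and two branches.

**Theorem B.** *Put $\Pi(z)=\prod_{j\ge0}(1+4^{-j}z)$ and, for $n\in\mathbb Z$,*
$$\alpha_n=32\big(\Pi(4^n)-1\big)+\tfrac1{32},\qquad\beta_n=\tfrac1{32}\big(\Pi(4^n)-1\big)+32.$$
*Then $\lambda(a_n)=\alpha_n$, $\lambda(b_n)=\beta_n$ and $\lambda(c_n)=\alpha_n+\beta_n-2\Pi(-4^n)$ define a discrete measure on $Y$. The operator $C_\phi$ in $L^2(\lambda)$ is subnormal and has a dense set of $C^\infty$-vectors, but it does not satisfy (CC).*

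When $\mathcal D^\infty(C)$ is dense, we have
$$\text{(CC)}\Rightarrow\text{subnormal}\Rightarrow\text{(S) and all (H}_k)\Rightarrow\cdots\Rightarrow\text{(S) and (H}_1)\Rightarrow\text{(S)}.$$
For bounded operators all these conditions coincide. For unbounded operators every arrow is strict, on every countable rootless and leafless tree that branches.

**Theorem C.** *Let $X$ be countable, and let $\phi$ be surjective, not injective, and without periodic points. For each of the following properties there is a discrete measure on $X$ for which $C_\phi$ satisfies (S) and has that property.*

1. *$C_\phi$ is subnormal, but (CC) fails.*
2. *$C_\phi$ satisfies (H$_k$) for all $k$ and has a formally normal extension, but it is not subnormal.*
3. *For a prescribed $k\ge0$, (H$_k$) holds but (H$_{k+1}$) fails.*

Part 2 contrasts with [1, Theorem 9.4], which says that formally normal composition operators are normal. Part 3 with $k=0$ gives non-hyponormal examples on locally finite trees.

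The last theorem extends the case studies [4, 6, 9] to a classification. Surjectivity is the natural hypothesis, since without it no discrete measure makes $C_\phi$ hyponormal.

**Theorem D.** *For a surjection $\phi$ of a countable set, the following are equivalent.*

1. *For every discrete measure, (S) implies subnormality.*
2. *For every discrete measure, (S) implies hyponormality.*
3. *Every connected component of the graph of $\phi$ is a two-sided line, a cycle, or $\mathcal G_{1,0}$.*

The proof of Theorem A combines the Riesz–Haviland viewpoint of [8] with Embry's idea of passing through a quasinormal extension. The separation argument in Section 4 follows the method of Berg, Christensen and Jensen, and of Schmüdgen, for the multidimensional moment problem [11].

## 2. Proof of Theorem A

Write $\Gamma f=f\circ\phi$ for $f\in L^0$, and fix an everywhere finite version of $h_1$. The first lemma is a standard invariant extension argument of Agnew–Morse type.

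**Lemma 1.** *Let $\mathcal F$ be an ordered real vector space, $T$ a positive linear map on $\mathcal F$, and $\mathcal F_0$ a $T$-invariant subspace. Suppose that every $F\in\mathcal F$ satisfies $-G\le F\le G$ for some $G\in\mathcal F_0$. Then every positive $T$-invariant linear functional $\Lambda_0$ on $\mathcal F_0$ has a positive $T$-invariant extension $\Lambda$ to $\mathcal F$.*

*Proof.* The M. Riesz extension theorem gives a positive extension $\Lambda_1$. If $-G\le F\le G$ with $G\in\mathcal F_0$, then $|\Lambda_1(T^nF)|\le\Lambda_0(G)$ for all $n$. Fix a Banach limit and put $\Lambda(F)=\operatorname{LIM}_n\Lambda_1(T^nF)$. ∎

### Necessity in (a)

By the spectral theorem, there are a measure space $(\Omega,\tau)$, a measurable function $z:\Omega\to\mathbb C$, and an isometry $f\mapsto\hat f$ of $L^2(\mu)$ into $L^2(\tau)$ such that $\widehat{Cf}=z\hat f$ for $f\in\mathcal D(C)$.

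Let $\mathcal V=\sum_{n\ge0}\Gamma^nL^2(\mu)\subseteq L^0$. We claim that
$$J\Big(\sum_{n=0}^d\Gamma^nf_n\Big)=\sum_{n=0}^dz^n\hat f_n,\qquad f_n\in L^2(\mu),$$
is a well-defined linear map $\mathcal V\to L^0(\tau)$.

We show by induction on $d$ that $\sum_{n\le d}\Gamma^nf_n=0$ implies $\sum_{n\le d}z^n\hat f_n=0$. The case $d=0$ is trivial. For $d\ge1$ put
$$f_{n,k}=f_n\cdot\big(\chi_{\{h_1\le k\}}\circ\phi^{d-n}\big).$$
Multiplying the given relation by $\chi_{\{h_1\le k\}}\circ\phi^d$ gives $\sum_n\Gamma^nf_{n,k}=0$. Since $f_{d,k}\in\mathcal D(C)$, the last two terms combine into $\Gamma^{d-1}(f_{d-1,k}+Cf_{d,k})$. The induction hypothesis gives $\sum_nz^n\hat f_{n,k}=0$. As $k\to\infty$, we have $f_{n,k}\to f_n$ in $L^2(\mu)$. Passing to a subsequence along which all $\hat f_{n,k}$ converge a.e. proves the claim.

Let $K_n=\sum_jc_{nj}\,g_{nj}\otimes\overline{g_{nj}}$ satisfy the premise of (2), and put $k_n=\sum_jc_{nj}|\hat g_{nj}|^2$. For any linear map $J':\mathcal V\to L^0(\tau)$, the map $f\otimes\bar g\mapsto J'f\cdot\overline{J'g}$ sends positive kernels to nonnegative functions. Using rational $s$ and continuity, we obtain, at almost every point of $\Omega$,
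$$\sum_ns^n\sum_jc_{nj}|J'\Gamma^ng_{nj}|^2\ge0\quad\text{for all }s>0.\tag{4}$$
Taking $J'=J$ and $s=|z|^{-2}$ gives $\sum_nk_n\ge0$ a.e. on $\{z\ne0\}$.

It remains to treat $\{z=0\}$. Since $C$ is hyponormal, $h_1>0$ a.e., so $\Gamma$ is injective on $L^0$. Fix $m\le d$. Define $J'(\Gamma^mg)=\chi_{\{z=0\}}Jg$ for $g\in\mathcal V$, and extend $J'$ linearly from $\Gamma^m\mathcal V$ to $\mathcal V$ in any way. This map vanishes on $\Gamma^{m+1}\mathcal V$. Hence the polynomial in (4) has degree at most $m$, and its coefficient of $s^m$ is $\chi_{\{z=0\}}k_m$. It follows that $k_m\ge0$ a.e. on $\{z=0\}$.

Therefore $\sum_n\operatorname{tr}K_n=\int\sum_nk_n\,d\tau\ge0$.

### Sufficiency in (a)

Let $\mathcal W$ be the complex span of the functions $(0,\infty)\to L^0$ of the form
$$s\mapsto u(s)\,s^{n/2}\,\Gamma^nf,\qquad u\in C[0,\infty],\ n\ge0,\ f\in L^2(\mu).$$
Put $(Uv)(s)=s^{1/2}\Gamma v(s)$ for $v\in\mathcal W$.

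Let $\mathcal F$ be the real span of the kernel-valued functions $v\otimes\bar v$ with $v\in\mathcal W$, ordered pointwise by $\succeq$. The map $(TF)(s)=sF(s)^{[1]}$ is positive and satisfies $T(v\otimes\bar v)=Uv\otimes\overline{Uv}$.

Let $\mathcal F_0\subseteq\mathcal F$ consist of the functions $\sum_ns^nK_n^{[n]}$ with $L^2$-kernels $K_n$, and let $\Lambda_0$ assign to such a function the number $\sum_n\operatorname{tr}K_n$. Applying (2) to both signs of a representation of zero shows that $\Lambda_0$ is well defined. It is positive by (2), and it is clearly $T$-invariant.

The domination hypothesis of Lemma 1 follows from the boundedness of the functions $u$ and the inequality
$$\Big(\sum_{j=1}^rv_j\Big)\otimes\overline{\Big(\sum_{j=1}^rv_j\Big)}\preceq r\sum_{j=1}^rv_j\otimes\bar v_j.$$
Let $\Lambda$ be the resulting extension, complexified. Then $\langle v,w\rangle=\Lambda(v\otimes\bar w)$ is a semi-inner product on $\mathcal W$. Its Hausdorff completion $\mathcal K$ has the following properties.

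- The functions that are constant in $s$ form an isometric copy of $L^2(\mu)$.
- $U$ induces an isometry of $\mathcal K$.
- Multiplication by $u\in C[0,\infty]$ has norm at most $\|u\|_\infty$ and defines a unital $*$-representation $\pi$ commuting with $U$.

Let $E$ be the spectral measure of $\pi$ on $[0,\infty]$. It commutes with $U$. For $f\in\mathcal D(C)$, the following identity already holds in $\mathcal W$:
$$\pi\Big(\sqrt{\tfrac1{1+s}}\Big)Uf=\pi\Big(\sqrt{\tfrac s{1+s}}\Big)Cf.\tag{5}$$
Applying $E(\{0\})$ gives $UE(\{0\})f=0$, so $E(\{0\})f=0$. By density, $L^2(\mu)$ lies in the subspace $\mathcal K'=E((0,\infty])\mathcal K$, which reduces $U$.

On $\mathcal K'$ define the selfadjoint operator $R=\int s^{-1/2}\,dE(s)$, with $\infty^{-1/2}=0$. By (5), $Uf\in\mathcal D(R)$ and $RUf=Cf$ for all $f\in\mathcal D(C)$.

Let $\tilde U$ be the minimal unitary extension of $U|_{\mathcal K'}$. The formula
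$$\tilde E(\sigma)\tilde U^{-n}\xi=\tilde U^{-n}E(\sigma)\xi,\qquad\xi\in\mathcal K',\ n\ge0,$$
extends $E|_{\mathcal K'}$ to a spectral measure commuting with $\tilde U$. Thus $\big(\int s^{-1/2}d\tilde E\big)\tilde U$ is a normal extension of $C$.

### Proof of (b)

Assume (CC). Taking $\Delta=X$ and $\sigma=\{0\}$ gives $P(x,\{0\})=0$ a.e. By monotone approximation and induction on $n$,
$$\iint t^{-n}f(\phi^nx)\,P(x,dt)\,d\mu(x)=\int f\,d\mu$$
for measurable $f\ge0$, and hence for $f\in L^1(\mu)$. The exceptional null set in the premise of (3) can be chosen independently of $s$. Putting $s=1/t$ and integrating gives (3).

Conversely, assume (3). Let $\mathcal F$ be the real span of the functions $s\mapsto u(s)s^n\Gamma^nf$, with $u\in C[0,\infty]$ and $f\in L^1(\mu)$ real, ordered pointwise. Let $\mathcal F_0$ be the span of those with $u=1$. Put
$$(TF)(s)=s\,\Gamma F(s),\qquad\Lambda_0\Big(\sum_ns^n\Gamma^nf_n\Big)=\sum_n\int f_n\,d\mu.$$
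As before, $\Lambda_0$ is well defined, and Lemma 1 gives a positive $T$-invariant extension $\Lambda$.

Positivity gives $|\Lambda(uf)|\le\|u\|_\infty\|f\|_1$. So $\Lambda(uf)=\int f\,\Phi(u)\,d\mu$ for a positive unital linear map $\Phi:C[0,\infty]\to L^\infty(\mu)$. Choose versions of $\Phi(u)$ for $u$ in a countable dense $\mathbb Q$-subspace containing $1$, and apply the Riesz representation theorem off a null set. This gives a measurable family $Q(x,\cdot)$ of probability measures on $[0,\infty]$ with $\Phi(u)(x)=\int u(s)\,Q(x,ds)$ a.e.

Put $\nu_\Delta=\int_\Delta Q(x,\cdot)\,d\mu(x)$, and suppose that $\mu(\Delta)+\mu(\phi^{-1}\Delta)<\infty$. Invariance of $\Lambda$, applied to the functions $u(s)(1+s)^{-1}\chi_\Delta$, gives
$$\tfrac1{1+s}\,\nu_\Delta(ds)=\tfrac s{1+s}\,\nu_{\phi^{-1}\Delta}(ds)\quad\text{on }[0,\infty].$$
In particular, $\nu_\Delta(\{0\})=\nu_{\phi^{-1}\Delta}(\{\infty\})=0$.

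Since $h_1<\infty$, a sequence of such sets $\Delta$ increases to $X$, and so do their preimages. Therefore $Q(x,\cdot)$ is carried by $(0,\infty)$ for a.e. $x$, and $\nu_{\phi^{-1}\Delta}=s^{-1}\nu_\Delta$ for all $\Delta\in\mathcal A$. The image of $Q$ under $t=1/s$ satisfies (CC). ∎

**Remark.** The proof of (a) applies unchanged to an injective, densely defined weighted composition operator. Take $\Gamma f=w\cdot(f\circ\phi)$, put $(f\otimes\bar f)^{[n]}=\Gamma^nf\otimes\overline{\Gamma^nf}$, and let $h_1$ be the density with $\int|\Gamma f|^2d\mu=\int|f|^2h_1\,d\mu$.

## 3. Test inequalities and the proof of Theorem B

Let $W$ be the space of pairs $p=(p_1,p_2)$ of real Laurent polynomials with $p_1-p_2\in\mathbb R[t]$. Let $W_+$ consist of the pairs in $W$ that are nonnegative on $(0,\infty)$. A basis of $W$, indexed by $Y$, is
$$e(c_n)=t^n(1,1),\qquad e(a_n)=t^n(1,0),\qquad e(b_n)=t^n(0,1).$$
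A discrete measure $\lambda$ on $Y$ defines a linear functional on $W$ by $L_\lambda(e(x))=\lambda(x)$.

More generally, suppose that $(X,\phi)$ is countable and contains $(Y,\phi)$. Put
$$D_n=\phi^{-(n+3)}(c_{-3})\quad(n\ge-3),\qquad A_n=\phi^{-n}(a_0),\quad B_n=D_n\setminus A_n\quad(n\ge0).$$
Let $\mu$ be a measure on $X$ that is finite on each $D_n$. On pairs whose pole at $0$ has order at most $3$, define $L_\mu$ by
$$L_\mu(e(c_n))=\mu(D_n),\qquad L_\mu(e(a_n))=\mu(A_n),\qquad L_\mu(e(b_n))=\mu(B_n).$$
This is linear in $\mu$. It agrees with the previous definition when $\mu$ is carried by $Y$.

**Lemma 2.** *In this setting, let $\mu$ be discrete and $C$ densely defined. Let $p\in W_+$ have a pole of order at most $3$.*

1. *If (CC) holds, then $L_\mu(p)\ge0$.*
2. *Suppose that some real Laurent polynomial $r$ satisfies $r-p_1\in\mathbb R[t]$ and $r^2\le p_1p_2$ on $(0,\infty)$. If $C$ is subnormal, then $L_\mu(p)\ge0$.*

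*Proof.* We begin with 2. Let $d\ge0$ bound the degrees of $p_1,p_2,r$.

For $0\le n\le d$, define $K_{d-n}$ on $A_n\times A_n$, on $B_n\times B_n$, and on $(A_n\times B_n)\cup(B_n\times A_n)$ to be the coefficient of $t^n$ in $p_1$, $p_2$ and $r$, respectively. For $-3\le n<0$ these three coefficients coincide, and we let $K_{d-n}$ take their common value on $D_n\times D_n$. Each kernel is zero elsewhere.

With respect to $\chi_{A_d},\chi_{B_d}$, the kernel $\sum_js^jK_j^{[j]}$ has the positive semidefinite coefficient matrix
$$s^d\begin{pmatrix}p_1(1/s)&r(1/s)\\ r(1/s)&p_2(1/s)\end{pmatrix}.$$
Also $\sum_j\operatorname{tr}K_j=L_\mu(p)$. So Theorem A(a) gives 2.

For 1, apply Theorem A(b) to the diagonals $f_j(x)=K_j(x,x)$, whose definition does not involve $r$. ∎

**Proof of Theorem B.** The entire function $\Pi(z)=\sum_{k\ge0}w_kz^k$ has $w_0=1$ and $w_k>0$ for all $k$. Put
$$u_0=32^{-1/2},\qquad u_k=32^{1/2}\ \ (k\ge1),\qquad v_k=(-1)^{k+1}/u_k\ \ (k\ge0).$$
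In $\ell^2(\mathbb Z\times\mathbb Z_+)$, let $N$ be the normal operator given by $N\delta_{n,k}=2^k\delta_{n+1,k}$. It is an orthogonal sum of multiples of the bilateral shift. For $n\in\mathbb Z$ set
$$\xi_n=\sum_k\sqrt{w_k}\,2^{nk}u_k\,\delta_{n,k},\qquad\eta_n=\sum_k\sqrt{w_k}\,2^{nk}v_k\,\delta_{n,k}.$$
Then $N\xi_n=\xi_{n+1}$, $N\eta_n=\eta_{n+1}$, and
$$\|\xi_n\|^2=\alpha_n,\qquad\|\eta_n\|^2=\beta_n,\qquad\langle\xi_n,\eta_n\rangle=-\Pi(-4^n).$$
The last number vanishes for $n\ge0$. For $n<0$ we have $\lambda(c_n)=\|\xi_n+\eta_n\|^2>0$. Hence
$$\chi_{\{a_n\}}\mapsto\xi_n,\qquad\chi_{\{b_n\}}\mapsto\eta_n,\qquad\chi_{\{c_n\}}\mapsto\xi_n+\eta_n$$
extends to an isometry on $L^2(\lambda)$. It intertwines $C$ and $N$ on the finitely supported functions, which form an invariant core for $C$. So $C$ is subnormal and $\mathcal D^\infty(C)$ is dense.

Now consider
$$p^{\rm I}=\Big(t^{-2}\big(1-\tfrac t4\big)^2,\ \ t^{-2}(1-t)^2\big(1+\tfrac32t\big)\Big).$$
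Both components have principal part $t^{-2}-\frac12t^{-1}$, so $p^{\rm I}\in W_+$. Expanding gives
$$L_\lambda(p^{\rm I})=\lambda(c_{-2})-\tfrac12\lambda(c_{-1})+\tfrac1{16}\lambda(a_0)-2\lambda(b_0)+\tfrac32\lambda(b_1).$$

Put $\Pi_\pm=\Pi(\pm\frac14)$. The identity $\Pi(4z)=(1+4z)\Pi(z)$ gives
$$\Pi(\tfrac1{16})=\tfrac45\Pi_+,\qquad\Pi(1)=2\Pi_+,\qquad\Pi(4)=10\Pi_+,\qquad\Pi(-\tfrac1{16})=\tfrac43\Pi_-.$$
Collecting the $\alpha$-terms, the $\beta$-terms and the remaining terms, in that order, we get
$$L_\lambda(p^{\rm I})=\Big(\tfrac{68}5\Pi_+-\tfrac{9207}{512}\Big)+\tfrac{113}{320}\Pi_+-\tfrac53\Pi_-=\tfrac{893}{64}\Pi_+-\tfrac{9207}{512}-\tfrac53\Pi_-.$$
Here $\Pi_+\le\frac54\cdot\frac{17}{16}e^{1/48}<1.36$ and $\Pi_-\ge1-\sum_{j\ge1}4^{-j}=\frac23$. Therefore
$$L_\lambda(p^{\rm I})<18.98-17.98-\tfrac{10}9<0.$$
By Lemma 2(1), (CC) fails. ∎

Bounded subnormal composition operators satisfy (CC). So the proof also shows that $\lambda$ is not a pointwise limit of discrete measures on $Y$ for which $C_\phi$ is bounded and subnormal.

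## 4. Separation on the tree $Y$

Let $G_S$ consist of the elements of $W_+$ of the form $(g,g)$, $(g,0)$ or $(0,g)$. For $0\le k\le\infty$, put
$$G_k=\big\{t^m(q_1^2,q_2^2):\ m\in\mathbb Z,\ q_i\in\mathbb R[t],\ \deg q_i\le k,\ t^m(q_1-q_2)\in\mathbb R[t]\big\}\subseteq W_+.$$
Let $\Sigma_k$ be the cone of finite sums of elements of $G_S\cup G_k$. We write (H$_\infty$) for "(H$_k$) for all $k$".

**Lemma 3.** *Let $\lambda$ be a discrete measure on $Y$. If $L_\lambda\ge0$ on $G_S$, then (S) holds. Moreover, (H$_k$) holds if and only if $L_\lambda\ge0$ on $G_k$.*

*Proof.* We have $\lambda(\phi^{-n}x)=L_\lambda(t^ne(x))$. Also $g\,e(x)\in G_S$ for each polynomial $g\ge0$ on $[0,\infty)$. So positivity on $G_S$ gives (1), and hence (S).

For the second assertion we may assume that $k<\infty$. Call the points of $Y$ with subscript $n$ its $n$th level. Identify a function on level $n\ge0$ with its pair of values at $a_n,b_n$. Identify a function $f$ on level $n<0$ with $f(c_n)(1,1)$. Then $C$ raises the level by one and preserves the pair. The inner product on level $n$ is $L_\lambda(t^nv\bar w)$, with coordinatewise multiplication and $L_\lambda$ complexified.

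Given finitely supported $f_0,\dots,f_k$, let $v_{j,m}$ be the part of $f_j$ on level $m+j$, and put $(q_{m,1},q_{m,2})=\sum_{j=0}^kt^jv_{j,m}$. Different levels are orthogonal, so
$$\sum_{i,j=0}^k\langle C^if_j,C^jf_i\rangle=\sum_mL_\lambda\big(t^m(|q_{m,1}|^2,|q_{m,2}|^2)\big).$$
The pairs $(q_{m,1},q_{m,2})$ can be chosen independently, with finitely many nonzero. They range over all pairs of complex polynomials of degree at most $k$ for which $t^m(q_{m,1}-q_{m,2})$ is a polynomial.

Splitting into real and imaginary parts proves the assertion for finitely supported functions. These are dense in $\mathcal D(C^k)=L^2((h_0+\dots+h_k)\,d\lambda)$, which completes the proof. ∎

**Lemma 4.** *If $p\in W\setminus\Sigma_k$, then some discrete measure $\lambda$ on $Y$ satisfies (S), (H$_k$) and $L_\lambda(p)<0$.*

*Proof.* Let $W_N\subseteq W$ consist of the pairs whose exponents lie in $[-N,N]$. We first show that $\Sigma_k\cap W_N$ is closed.

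Clearly $G_S\cap W_N$ is closed. In a nonzero element of $G_k$ we may assume $(q_1(0),q_2(0))\ne0$, since otherwise we can replace $(m,q_i)$ by $(m+2,q_i/t)$. Membership in $W_N$ then forces $|m|\le N$ and $\deg q_i\le N$. For each fixed $m$, the map $(q_1,q_2)\mapsto t^m(q_1^2,q_2^2)$ is proper on the finite-dimensional space of admissible pairs of degree at most $N$. Thus $G_k\cap W_N$ is closed.

If a sum of elements of $W_+$ lies in $W_N$, then so does every summand, by comparison of growth at $0$ and $\infty$. The functional $\ell(g)=\int_1^2(g_1+g_2)\,dt$ is strictly positive on $W_+\setminus\{0\}$. So $\Sigma_k\cap W_N$ is the cone over the convex hull of the compact set $(G_S\cup G_k)\cap W_N\cap\{\ell=1\}$. It is therefore closed.

Enumerate the basis of $W$ as $e_1,e_2,\dots$. By this closedness, we can choose $\varepsilon_j>0$ successively so that each compact box $p+\sum_{i\le j}[-\varepsilon_i,\varepsilon_i]e_i$ misses $\Sigma_k$. The union of these boxes is convex and has $p$ as an algebraic interior point. The separation theorem gives a linear functional $L$ with $L\ge0$ on $\Sigma_k$ and $L(p)<0$.

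Add to $L$ a small positive multiple of $g\mapsto g_1(1)+g_2(1)$. Both properties persist. Since $e(x)\in G_S$, we now have $\lambda(x):=L(e(x))>0$ for all $x\in Y$. Apply Lemma 3. ∎

**Lemma 5.** *For finite $k$, the pair $p=t^{-1}\big((1-t)^{2k+2},1\big)$ lies in $G_{k+1}\setminus\Sigma_k$.*

*Proof.* Membership in $G_{k+1}$ is clear. Suppose that $g$ and $p-g$ lie in $W_+$. Then $tg_1$ is a polynomial of degree at most $2k+2$ that vanishes to order at least $2k+2$ at $1$, and $tg_2$ is constant. Since $g_1$ and $g_2$ have the same principal part, $g$ is a multiple of $p$.

Thus $p\in\Sigma_k$ would force $p\in G_S\cup G_k$. But the components of $p$ are distinct and nonzero, so $p\notin G_S$. The first component vanishes at $1$ to order greater than $2k$, so $p\notin G_k$. ∎

The next pair separates the Halmos–Bram condition from subnormality. Put
$$r=t^{-3}-5t^{-2}+11t^{-1}-7,\qquad p^{\rm II}=(p_1,p_2)=(r+8,\ r+4t-4).$$
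Direct expansion gives
$$t^3p_1=1-5t+11t^2+t^3,\qquad t^3p_2=(1-t)^2(1-3t+4t^2),$$
$$p_1+p_2-2r=4(1+t),\qquad p_1p_2-r^2=4t^{-3}(1-t)^4.\tag{6}$$
Hence $p^{\rm II}\in W_+$, and Lemma 2(2) applies to it.

**Lemma 6.** $p^{\rm II}\notin\Sigma_\infty$.

*Proof.* A polynomial that is nonnegative on $[0,\infty)$ is a sum of terms $q^2$ and $tq^2$. So each element of $G_S$ is a sum of elements of $G_\infty$. It therefore suffices to rule out a representation
$$p^{\rm II}=\sum_jt^{m_j}(q_{1j}^2,q_{2j}^2),\qquad t^{m_j}(q_{1j}-q_{2j})\in\mathbb R[t].$$

Put $\tilde r=\sum_jt^{m_j}q_{1j}q_{2j}$. Then $\tilde r-p_1$ is a polynomial, and $\tilde r^2\le p_1p_2$ by the Cauchy–Schwarz inequality. Since $p_1p_2=O(t)$ at infinity, the polynomial $\tilde r-r$ is constant. Since $p_2(1)=0$, we have $\tilde r(1)=0=r(1)$. So $\tilde r=r$, and
$$\begin{pmatrix}p_1&r\\ r&p_2\end{pmatrix}=\sum_jt^{m_j}\begin{pmatrix}q_{1j}\\ q_{2j}\end{pmatrix}\begin{pmatrix}q_{1j}&q_{2j}\end{pmatrix}.\tag{7}$$

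By (6), $\sum_jt^{m_j}(q_{1j}-q_{2j})^2=4(1+t)$. The $j$th term is $t^{-m_j}$ times the square of a polynomial. Comparing growth at infinity shows that $q_{1j}=q_{2j}$ whenever $m_j\le-2$.

Let $g=\sum_{m_j\le-2}t^{m_j}q_{1j}^2$. Then $g\ne0$, because $p_1-g$ has at most a simple pole. Removing the terms with $m_j\le-2$ from (7) subtracts $g$ from every entry and leaves a positive semidefinite matrix. Its determinant is $p_1p_2-r^2-g\,(p_1+p_2-2r)$. By (6),
$$0\le t^3g(t)\le\frac{(1-t)^4}{1+t},\qquad t>0.$$
So $t^3g$ is a polynomial of degree at most $3$ with a zero of order at least $4$ at $t=1$. This forces $g=0$, a contradiction. ∎

## 5. Proofs of Theorems C and D

### Passing from a subgraph to the whole graph

Let $\phi$ be a surjection of a countable set $X$. Choose $w(y)>0$ with $\sum_{y\in\phi^{-1}x}w(y)=1$ for all $x$.

On a component without a periodic point put $\theta=1$. On a component with a cycle, choose the constant $\theta>0$ so that $\prod\theta w(y)=1$, the product being taken over the cycle. The underlying undirected graph has no other cycles, so the equations $\mu_0(y)=\theta w(y)\mu_0(\phi y)$ have a positive solution. This discrete measure satisfies
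$$\mu_0(\phi^{-n}x)=\theta^n\mu_0(x).$$

Let $Z\subseteq X$ with $\phi(Z)\subseteq Z$. Let $\lambda$ be a discrete measure on $Z$ satisfying (S), extended by zero to $X$. For $\varepsilon>0$, the discrete measure $\mu_\varepsilon=\lambda+\varepsilon\mu_0$ has the following properties.

**(T1)** It satisfies (S). Indeed, $\mu_\varepsilon(\phi^{-n}x)=\lambda(\phi^{-n}x)+\varepsilon\theta^n\mu_0(x)$ is a Stieltjes moment sequence for each $x$, the first term being zero if $x\notin Z$.

**(T2)** If $\lambda$ violates (H$_k$) on $Z$, then so does $\mu_\varepsilon$ for small $\varepsilon$. By density, the violation is witnessed by finitely supported functions. Extend them by zero to $X$. Their Halmos–Bram sum is linear in the measure and finite for $\mu_0$.

**(T3)** Suppose that $\phi$ has no periodic points. Then subnormality and each (H$_k$) pass from $\lambda$ to $\mu_\varepsilon$. Indeed, $f\mapsto(f|_Z,\sqrt\varepsilon f)$ embeds $L^2(\mu_\varepsilon)$ isometrically in $L^2(\lambda)\oplus L^2(\mu_0)$ and intertwines the composition operators. The one in $L^2(\mu_0)$ is an isometry, hence subnormal.

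### Proof of Theorem C

Choose $a_0\ne b_0$ with the same image, and choose a backward orbit of each. Since there are no periodic points, these two backward orbits and the common forward orbit form a copy of $Y$ in $X$. Take $Z=Y$ and $\mu=\mu_\varepsilon$ with $\varepsilon$ small. In each case (S) holds by (T1).

*Part 1.* Take $\lambda$ from Theorem B. By (T3), $C$ is subnormal. For small $\varepsilon$,
$$L_\mu(p^{\rm I})=L_\lambda(p^{\rm I})+\varepsilon L_{\mu_0}(p^{\rm I})<0.$$
So (CC) fails by Lemma 2(1).

*Part 2.* Lemmas 4 and 6 give $\lambda$ satisfying (S), (H$_\infty$) and $L_\lambda(p^{\rm II})<0$. By (T3), $\mu$ satisfies (H$_\infty$). For small $\varepsilon$ we have $L_\mu(p^{\rm II})<0$, so $C$ is not subnormal by Lemma 2(2).

The formally normal extension comes from the standard construction (see [12]). Give the finitely supported sequences $(f_j)_{j\ge0}$ in $\mathcal D^\infty(C)$ the semi-inner product $\sum_{i,j}\langle C^if_j,C^jg_i\rangle$. The maps $(f_j)\mapsto(Cf_j)$ and $(f_j)\mapsto(0,f_0,f_1,\dots)$ commute and are formal adjoints of each other. So the first induces a formally normal operator. Its closure extends $C$, because $\mathcal D^\infty(C)$ is a core for $C$ [1, Theorem 4.7].

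*Part 3.* Lemmas 3–5 give $\lambda$ satisfying (S) and (H$_k$) but not (H$_{k+1}$). Apply (T2) and (T3). ∎

### Proof of Theorem D

The implication 1⇒2 is trivial.

For 3⇒1, note that $C$ is the orthogonal sum of the composition operators on the components. Condition (S) implies subnormality on lines and cycles [13, Theorems 5 and 7] and on $\mathcal G_{1,0}$ [6, Theorem 1.2].

For 2⇒3, suppose that some component is of none of the three types. By (T1) and (T2), it suffices to find a set $Z$ with $\phi(Z)\subseteq Z$ and a discrete measure on $Z$ that satisfies (S) but not (H$_1$).

*Case 1: the component has no periodic point.* It contains $Y$. Use Lemmas 3–5 with $k=0$.

*Case 2: the component has a cycle of length $\kappa+1\ge2$.* By surjectivity it contains $\mathcal G_{1,\kappa}$, which carries such a measure by [6, Theorem 1.1].

*Case 3: the component has a fixed point $x_0$.* It is neither $\{x_0\}$ nor $\mathcal G_{1,0}$. So some point $x_d$, at distance $d\ge0$ from $x_0$, has two preimages different from $x_0$. By surjectivity there are distinct points $x_j$ and $y_j$, for $j\ge0$, with
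$$\phi(x_{j+1})=x_j,\qquad\phi(y_0)=x_d,\qquad\phi(y_{j+1})=y_j.$$
Let $Z$ consist of these points. We impose $\lambda(y_j)=2^{1-j}\lambda(x_d)$ and choose $\lambda(x_0),\lambda(x_1),\dots$ successively.

The number $\gamma^{(i)}_n=\lambda(\phi^{-n}x_i)$ equals $\lambda(x_{i+n})$ plus a quantity depending only on the $\lambda(x_j)$ with $j<i+n$. At step $j$, consider the finitely many Hankel determinants
$$\det\big[\gamma^{(i)}_{\delta+k+l}\big]_{k,l=0}^m,\qquad\delta\in\{0,1\},\quad i+\delta+2m=j.$$
In each of them, $\lambda(x_j)$ occurs only in the last diagonal entry. The cofactor of that entry is either $1$ or a determinant made positive at an earlier step. Choose $\lambda(x_j)>0$ so large that all these determinants are positive.

By Stieltjes' theorem, every $\gamma^{(i)}$ is a Stieltjes moment sequence. The corresponding sequences at the points $y_j$ are geometric. So (S) holds.

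Finally, for $f_0=\chi_{\{x_d\}}$ and $f_1=-\chi_{\{y_0\}}$, the sum in (H$_1$) equals
$$\lambda(x_d)-2\lambda(y_0)+\lambda(y_1)=-2\lambda(x_d)<0.$$
So (H$_1$) fails. ∎

## References

Items [1]–[7] are by P. Budzyński, Z. J. Jabłoński, I. B. Jung and J. Stochel.

1. *On unbounded composition operators in $L^2$-spaces*, Ann. Mat. Pura Appl. 193 (2014); arXiv:1202.6543.
2. *Unbounded subnormal composition operators in $L^2$-spaces*, J. Funct. Anal. 269 (2015); arXiv:1303.6486.
3. *Unbounded subnormal weighted shifts on directed trees. II*, arXiv:1202.6550.
4. *Subnormality of unbounded composition operators over one-circuit directed graphs: exotic examples*, Adv. Math. 310 (2017), 484–556.
5. *Unbounded Weighted Composition Operators in $L^2$-Spaces*, Lecture Notes in Math. 2209, Springer, 2018.
6. *Solutions to the "moment property implies subnormality" and injectivity problems for composition operators on one-circuit graphs*, arXiv:2609.31173 (2026).
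7. *Subnormal weighted shifts on directed trees whose $n$th powers have trivial domain*, arXiv:1409.8022.
8. D. Cichoń, J. Stochel and F. H. Szafraniec, *Extending positive definiteness*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0906.5410.
9. Z. J. Jabłoński, I. B. Jung and J. Stochel, *A non-hyponormal operator generating Stieltjes moment sequences*, J. Funct. Anal. 262 (2012); arXiv:1110.0249.
10. A. Lambert, *Subnormal composition operators*, Proc. Amer. Math. Soc. 103 (1988), 750–754.
11. C. Berg, J. P. R. Christensen and P. Ressel, *Harmonic Analysis on Semigroups*, Springer, 1984, Chapter 6.
12. J. Stochel and F. H. Szafraniec, *On normal extensions of unbounded operators. I*, J. Operator Theory 14 (1985), 31–55.
13. J. Stochel and F. H. Szafraniec, *On normal extensions of unbounded operators. II*, Acta Sci. Math. (Szeged) 53 (1989), 153–177.
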